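# Edge-to-bulk switching and bulk–edge factorization in driven-dissipative fermionized chains of any length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady state of a uniformly driven, lossy Su-Schrieffer-Heeger chain of impenetrable bosons at strong dimerization, with error bounds that depend neither on the number of cavities nor on the drive strength. The weak tunnelling may be much larger than the loss rate. Edge and bulk intensities obey closed saturation laws, which locate the drive-induced switch from edge to bulk emission and show that it disappears beyond a definite chain length. Locally, the steady state factorizes into two-level edge emitters and paired bulk dimers. This proves, for all lengths, effects previously found numerically for four cavities.

---

Topological photonic lattices confine light to their boundaries in a way that survives many imperfections [1]. The simplest example is the Su-Schrieffer-Heeger (SSH) chain [2], which has also been realized with strongly interacting bosons [3]. Impenetrable bosons in one dimension have the spectrum of free fermions [4], and this fermionization remains visible in the light transmitted by a driven, lossy cavity array [5]. Such arrays show photon bunching at multiphoton resonances [6], and SSH edge states have been proposed for photon blockade [7] and single-photon emission [8].

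Maity, Deb and Rost [9] studied a uniformly driven SSH array of fermionized photons. At zero detuning they found that a weak drive excites only the edges, that a stronger drive also excites the bulk, and that the two intensities are then uncorrelated. Their evidence is a numerical solution for four cavities. Longer chains are difficult because drive and loss destroy the free-fermion structure and the number of photons is extensive. Exact steady states are known for boundary-driven spin chains [10] and for pair-driven fermions with a global interaction [11], but neither class contains this model.

Here we solve the problem for every length and every drive strength, asymptotically in the strong tunnelling and for a pump near the middle of the gap. To our knowledge, this is the first controlled description of these chains at finite photon density and arbitrary length. All results are analytical, and the proofs are in the appendices.

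We consider an even number $M\ge4$ of cavities with infinite Kerr interaction. The hard-core operators $c_j$ commute on different sites and obey $c_j^2=0$ and $\{c_j,c_j^\dagger\}=1$. With $n_j=c_j^\dagger c_j$, the model of Ref. [9] is

$$H=\Delta\sum_j n_j-\sum_{j=1}^{M-1}J_j(c_j^\dagger c_{j+1}+{\rm h.c.})+F\sum_j(c_j+c_j^\dagger),\tag{1}$$

$$\partial_t\rho=-i[H,\rho]+\mathcal D\rho,\qquad \mathcal D\rho=\gamma\sum_j\Big(c_j\rho c_j^\dagger-\tfrac12\{n_j,\rho\}\Big).\tag{2}$$

Here $J_j=t_1\ge0$ for odd $j$ and $J_j=t_2>0$ for even $j$, with $J_0=J_M=0$. The detuning is $\Delta$, and $F,\gamma>0$. The steady state $\rho$ is unique (Appendix A).

The strong bonds divide the chain into *blocks*: the edge sites $\{1\}$ and $\{M\}$, and the dimers $\{2,3\},\dots,\{M-2,M-1\}$. We define

$$z=\Delta-\frac{i\gamma}{2},\qquad \zeta=\sqrt{\frac{|z|}{t_2}},\qquad \varepsilon=\Big(1+\frac{t_1}{\gamma}\Big)\zeta,\qquad \phi=\frac{F}{\sqrt{|z|t_2}}.\tag{3}$$

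Small $\varepsilon$ does not decouple the dimers. Photons still hop resonantly between them with amplitude $\pm t_1/2$, and may cross many dimers before they are lost. Perturbation theory in $t_1$ would be an expansion in $t_1/\gamma$, which equals 2 in Ref. [9] and can be arbitrarily large here.

We begin with the transmitted intensity. Let $N_{\rm e}=\langle n_1+n_M\rangle$, let $N_{\rm b}$ be the mean photon number on the other sites, and let $n_T=N_{\rm e}+N_{\rm b}$. Put

$$y_{\rm e}=\frac{F^2}{|z|^2},\qquad y_{\rm b}=\frac{F^2}{t_2^2}+\frac{2F^4}{|z|^2t_2^2},\qquad \nu_{\rm e,b}=\frac{y_{\rm e,b}}{1+2y_{\rm e,b}}.\tag{4}$$

**Theorem 1.** *There are absolute constants $\varepsilon_0,C>0$ such that, for $\varepsilon\le\varepsilon_0$, all even $M\ge4$ and all $F>0$,*

$$|N_{\rm e}-2\nu_{\rm e}|+|N_{\rm b}-(M-2)\nu_{\rm b}|\le C\varepsilon\,[2\nu_{\rm e}+(M-2)\nu_{\rm b}].\tag{5}$$

The proof is in Appendix B. The error is relative to the total intensity, so the theorem fixes the edge fraction from vanishing drive to full saturation:

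$$\frac{N_{\rm e}}{n_T}=\frac{1}{1+(M/2-1)\,\nu_{\rm b}/\nu_{\rm e}}+O(\varepsilon),\qquad 
\frac{\nu_{\rm e}}{\nu_{\rm b}}=\frac{t_2^2}{|z|^2(1+2y_{\rm e})^2}+\frac{2y_{\rm e}}{1+2y_{\rm e}}.\tag{6}$$

The $F^4$ term in $y_{\rm b}$ is the resonant creation of one valence-band and one conduction-band photon, the process identified in Ref. [9]. At $\Delta=0$ and for $1\ll M\ll(t_2/\gamma)^2$, the edge fraction falls from nearly one to one half at

$$F_*\simeq\Big(\frac{\gamma^2t_2^2}{8M}\Big)^{1/4}.\tag{7}$$

The bulk itself saturates only at $F\sim\sqrt{\gamma t_2}$.

Equation (6) also limits the length. Since $\nu_{\rm e}/\nu_{\rm b}\le t_2^2/|z|^2$, the edge fraction never exceeds $[1+(M-2)\gamma^2/8t_2^2]^{-1}+O(\varepsilon)$. For $M\gg8t_2^2/\gamma^2$, no drive strength makes the edges dominate the transmission.

The weak tunnelling drops out of Eq. (4) because of a conservation law. Let $H_{\rm hop}$ be the hopping term of Eq. (1), and set $\Theta_j=c_{j-1}(1-2n_j)c_{j+1}$. Then

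$$[c_jc_{j+1},H_{\rm hop}]=-J_{j-1}\Theta_j-J_{j+1}\Theta_{j+1}.\tag{8}$$

The alternating sum telescopes, so

$$Q=\sum_j(-1)^jJ_jc_jc_{j+1}\qquad\text{obeys}\qquad[Q,H_{\rm hop}]=0.\tag{9}$$

The operator $Q$ pairs each fermionic orbital with its chiral partner. It is the SSH counterpart of Yang's $\eta$ operator [12] and of the pair charge of the uniform XX chain [13]. To leading order the pump creates pairs through $Q^\dagger$, so hopping cannot dephase them.

The same structure determines all local correlations. With $\alpha=-F/z$ and $\beta=-F^2/(zt_2)$, define an edge state and a dimer state by

$$\omega_{\rm e}=\frac{|0\rangle\langle0|+(\alpha|1\rangle\langle0|+{\rm h.c.})+|\alpha|^2\mathbb 1}{1+2|\alpha|^2},\qquad
\omega_{\rm d}=\frac{|00\rangle\langle00|+(\beta|11\rangle\langle00|+{\rm h.c.})+|\beta|^2\mathbb 1}{1+4|\beta|^2}.\tag{10}$$

These describe the resonance fluorescence of one atom and of an isolated, strongly coupled pair [14]. We show that their product survives resonant hopping between the dimers.

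**Theorem 2.** *Fix $\kappa>0$ and an integer $k$. Let the weak bonds take any real values, not necessarily equal, with $|J_j|\le\kappa\gamma$. For all even $M\ge4$, all $F>0$ and every set $X$ of at most $k$ blocks, the reduced steady state satisfies*

$$\Big\|\rho_X-\bigotimes_{q\in X}\omega_q\Big\|_1\le C(\kappa,k)\,\zeta^{1/50},\tag{11}$$

*where $\omega_q$ is $\omega_{\rm e}$ for an edge and $\omega_{\rm d}$ for a dimer. For $\phi\ge\phi_0>0$ the bound improves to $C(\kappa,k,\phi_0)\,\zeta^{1/5}$.*

The proof is in Appendices C and D. For $\phi\ge\phi_0$ and small $\zeta$, all densities are bounded away from zero. The intensity correlation $g^{(2)}(i,j)=\langle n_in_j\rangle/\langle n_i\rangle\langle n_j\rangle$ of distinct sites is therefore

$$g^{(2)}(i,j)=O(\zeta^{1/5})+\begin{cases}1+1/(4\phi^4),& i,j\text{ in the same dimer},\\ 1,&\text{otherwise}.\end{cases}\tag{12}$$

Each edge is thus asymptotically uncorrelated with every bulk site, including its neighbour, for any length and any disorder in the weak bonds. The bulk emits bunched pairs. The partial transpose of Eq. (10) shows that $\omega_{\rm d}$ is entangled exactly when $0<\phi<1$.

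Ref. [9] attributes the absence of bulk–edge correlations to chiral protection of the edge mode. Chiral symmetry alone is not sufficient, and the condition $\phi\ge\phi_0$ in Eq. (12) cannot be dropped. For equal weak bonds and any $M$, Appendix C gives

$$\lim_{t_2\to\infty}\lim_{F\to0}g^{(2)}(1,3)=\frac{|z|^2}{|z+t_1|^2},\tag{13}$$

which is $1/17$ at $\Delta=0$ and $t_1=2\gamma$. In that case site 3 is lit mainly by the tail of the edge orbital, which holds only one fermionized photon.

Our results assume impenetrable bosons and $|\Delta|,\gamma,t_1\ll t_2$. They do not cover finite Kerr interaction or the resonances at $|\Delta|\sim t_2$. We have not optimized the constants or the exponents in Theorem 2. The bounds therefore do not certify a numerical accuracy at the parameters of Ref. [9], where $\varepsilon\approx0.34$.

In conclusion, we have obtained the edge-to-bulk switch of the fermionized SSH array in closed form and found the lengths for which it exists. A conserved pair charge makes the limiting steady state independent of the hopping between dimers, even when that hopping is much faster than the loss. In the same limit, the edges act as independent two-level emitters beside a bulk of any size.

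## Appendix A: Exact properties of the steady state

*Uniqueness.* The support of a stationary state is invariant under the $c_j$ and under $G=H-\frac{i\gamma}2\sum_jn_j$. It is therefore invariant under the unital algebra they generate.

The operator $U_j=F-J_{j-1}c_{j-1}-J_jc_{j+1}$ is invertible in this algebra, because $U_j-F$ is nilpotent. The identities

$$[c_j,G]=zc_j+(1-2n_j)U_j,\qquad n_j[n_j,G]=c_j^\dagger U_j$$

show that the algebra contains $n_j$ and $c_j^\dagger$, and hence all operators. Every stationary state thus has full rank. The line through two distinct stationary states would contain one of lower rank, so $\rho$ is unique.

*Moment equations.* For every operator $O$,

$$\langle[O,H]+i\mathcal D^\dagger O\rangle=0.\tag{A1}$$

With the current $I_j=2J_j\,{\rm Im}\langle c_j^\dagger c_{j+1}\rangle$, this gives

$$z\langle c_j\rangle+\langle(1-2n_j)U_j\rangle=0,\qquad \gamma\langle n_j\rangle+2F\,{\rm Im}\langle c_j\rangle=I_{j-1}-I_j.\tag{A2}$$

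For a dimer with sites $j$ and $l=j+1$, define

$$N=\langle n_j+n_l\rangle,\quad u=2-2N,\quad S=\langle c_j+c_l\rangle,\quad W=\langle n_jc_l+n_lc_j\rangle,\quad P=2\langle c_jc_l\rangle,$$

and the real number $R=N+\langle c_j^\dagger c_l+c_l^\dagger c_j-4n_jn_l\rangle$. Split $H_{\rm hop}=H_{\rm s}+H_{\rm w}$ into strong and weak bonds. Then (A1) yields

$$\gamma N+2F\,{\rm Im}\,S=I_{j-1}-I_l,\tag{A3}$$

$$t_2(S-2W)=Fu+zS-\langle J_{j-1}(1-2n_j)c_{j-1}+J_l(1-2n_l)c_{l+1}\rangle,\tag{A4}$$

$$(t_2+z-i\gamma)W=F(P-R)-\langle[n_jc_l+n_lc_j,H_{\rm w}]\rangle,\tag{A5}$$

$$zP+F(S-2W)=-\langle[c_jc_l,H_{\rm w}]\rangle.\tag{A6}$$

At the left edge we use the identity

$$[g,H_{\rm s}]=-t_2c_2,\qquad g=(1-2n_2)c_3,\tag{A7}$$

and at the right edge its mirror image.

## Appendix B: Edge and bulk intensities

We prove Theorem 1. All constants in this appendix are absolute. Set $m=M-2$, $r=t_1/t_2$ and $\mathcal N=n_T+2\nu_{\rm e}+m\nu_{\rm b}$. Since $\gamma\le2|z|$,

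$$r\le2\varepsilon^2,\qquad \frac{r(t_1+|z|)}\gamma\le3\varepsilon^2,\qquad \frac{F(\gamma+t_1)}{\gamma t_2}=\varepsilon\phi.\tag{B1}$$

We use two consequences of the Cauchy–Schwarz inequality. A normally ordered monomial containing $c_j$ or $c_j^\dagger$ has expectation at most $\langle n_j\rangle^{1/2}$ in modulus. If it contains both $c_i^\dagger$ and $c_j$, the bound is $(\langle n_i\rangle+\langle n_j\rangle)/2$.

*Edges.* Apply (A1) and (A7) to $c_1^\dagger g$ and to $(1-2n_1)g$. For the first operator, the terms without $F$ conserve photon number and have no constant part, while the terms with $F$ change the number by one. For the second, the terms without $F$ lower the number by one. Hence

$$t_2|\langle c_1^\dagger c_2\rangle|\le C[(t_1+|z|)n_T+F\sqrt{n_T}],\qquad
t_2|\langle(1-2n_1)c_2\rangle|\le C[(t_1+|z|)\sqrt{n_T}+F].\tag{B2}$$

Eliminating $\langle c_1\rangle$ from (A2) gives

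$$(1+2y_{\rm e})(\langle n_1\rangle-\nu_{\rm e})=-\frac{I_1}\gamma-\frac{2Ft_1}\gamma\,{\rm Im}\frac{\langle(1-2n_1)c_2\rangle}z.$$

By (B1), (B2) and $F=|z|\sqrt{y_{\rm e}}$, the right side is $O(\varepsilon^2(n_T+y_{\rm e}))$. Therefore

$$|N_{\rm e}-2\nu_{\rm e}|\le C\varepsilon^2\mathcal N.\tag{B3}$$

Since $F^2=(|z|^2+2F^2)\nu_{\rm e}$, we also have $F\sqrt{n_T}\le C(|z|+F)\mathcal N$. It follows that

$$rF\sqrt{n_T}+|I_1|+|I_{M-1}|\le C\gamma\varepsilon(1+\phi)\mathcal N.\tag{B4}$$

*Bulk.* For the rest of this appendix, $S,W,P,u$ denote sums over all dimers, so that $u=m-2N_{\rm b}$. We have $|W|\le n_T$, while $|S|$, $n_T$ and $\sqrt{n_T}$ are all $O(\sqrt{mn_T})$.

Summing (A3), (A4) and the imaginary part of (A5) gives

$$\tilde N:=-\frac{2F}\gamma\,{\rm Im}\,S=N_{\rm b}+O(\varepsilon(1+\phi)\mathcal N),\tag{B5}$$

$$t_2(S-2W)=Fu+(z-t_1)S+O(t_1n_T+t_1\sqrt{n_T}),\tag{B6}$$

$$(t_2+\Delta)\,{\rm Im}\,W=F\,{\rm Im}\,P+O((\gamma+t_1)n_T).\tag{B7}$$

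In (B6) the term $t_1\sqrt{n_T}$ bounds the boundary contribution $t_1\langle c_1+c_M-c_2-c_{M-1}\rangle$. In (B7) we used that every monomial of the commutator in (A5) contains both a creation and an annihilation operator.

A term-by-term estimate of (A6) would be too large. Instead we apply (A1) to $Q$ and divide by $t_2$. By Eq. (9) the hopping does not contribute, so

$$zP+F(S-2W)=O\big(r(|z|+F)\sqrt{mn_T}\big).\tag{B8}$$

Equations (B6) and (B8) imply

$$P=-\frac{F^2u}{zt_2}-\frac{FS}{t_2}+O\Big(r\Big(1+\frac F{|z|}\Big)\sqrt{mn_T}\Big),\qquad
{\rm Re}\,S=\frac{Fu}{t_2}+O(n_T+\varepsilon^2\sqrt{mn_T}).\tag{B9}$$

Multiply the imaginary part of (B6) by $-2F/(\gamma t_2)$ and use (B4):

$$(1+O(\varepsilon^2))\tilde N=-\frac{4F}\gamma\,{\rm Im}\,W+\frac F{t_2}\,{\rm Re}\,S+O(\varepsilon(1+\phi)\mathcal N).\tag{B10}$$

By (B7), (B9) and ${\rm Im}(1/z)=\gamma/2|z|^2$, the two terms on the right are

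$$-\frac{4F}\gamma\,{\rm Im}\,W=(1+O(\varepsilon^2))(2\phi^4u-2\zeta^2\phi^2\tilde N)+O\big(\varepsilon\phi\mathcal N+\varepsilon(1+\phi)\phi^2\sqrt{mn_T}\big),$$

$$\frac F{t_2}\,{\rm Re}\,S=\zeta^2\phi^2u+O\big(\varepsilon\phi\mathcal N+\varepsilon^2\zeta\phi\sqrt{mn_T}\big).$$

Now $y_{\rm b}=\zeta^2\phi^2+2\phi^4$, so both $\zeta\phi$ and $\phi^2$ are at most $\sqrt{y_{\rm b}}$. With $Y=1+2y_{\rm b}$, we have

$$(1+\phi)^4\le CY,\qquad y_{\rm b}|u|\le y_{\rm b}m\le Y\mathcal N,\qquad (1+\phi)\sqrt{y_{\rm b}mn_T}\le CY\mathcal N.$$

Also $|\tilde N|\le C(1+\phi)\mathcal N$ by (B5). Every error above, and the term $\zeta^2\phi^2\tilde N$, is therefore $O(\varepsilon Y\mathcal N)$. Thus (B10) becomes

$$N_{\rm b}=y_{\rm b}(m-2N_{\rm b})+O(\varepsilon Y\mathcal N).$$

Dividing by $Y$ gives $|N_{\rm b}-m\nu_{\rm b}|\le C\varepsilon\mathcal N$. For small $\varepsilon_0$, this and (B3) imply $\mathcal N\le4(2\nu_{\rm e}+m\nu_{\rm b})$, and Eq. (5) follows. ∎

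## Appendix C: Local state below bulk saturation

In the proof of Theorem 2, constants may depend on $\kappa$ and $k$. We may assume that $\zeta$ is small, since the left side of Eq. (11) is at most 2. If $O$ acts on at most four sites, (A1) gives

$$|\langle[O,H_{\rm s}]\rangle|\le C(|z|+F)\|O\|\le Ct_2\zeta(1+\phi)\|O\|.\tag{C1}$$

We first show that

$$\Big\|\rho_X-\bigotimes_{q\in X}\omega_q\Big\|_1\le C(\phi+\sqrt\zeta)\qquad\text{for }\phi\le1.\tag{C2}$$

*Edges.* By (A7) and (C1), $|\langle Oc_2\rangle|\le C\zeta\|O\|$ for every $O$ on the sites $\{1,M\}$, and likewise for $c_{M-1}$. Let $\mathcal L_q$ be the generator (2) of the isolated block $q$. The reduced stationarity equation then gives

$$\|(\mathcal L_1+\mathcal L_M)\rho_{\{1,M\}}\|_1\le C\gamma\zeta.$$

Each edge generator fixes $\omega_{\rm e}$ and contracts differences of Bloch vectors at a rate of at least $\gamma/2$. The inverse of $\mathcal L_1+\mathcal L_M$ on traceless operators therefore has norm at most $C/\gamma$. Hence $\|\rho_{\{1,M\}}-\omega_{\rm e}\otimes\omega_{\rm e}\|_1\le C\zeta$.

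*Dimers.* For a single dimer, the weak-bond terms in (A4)–(A6) are $O(\gamma)$. Taking imaginary parts, we find

$${\rm Im}\,P=-\frac F{t_2}{\rm Im}\,S+O\Big(\frac\gamma{|z|}\Big),\qquad (t_2+\Delta)\,{\rm Im}\,W=F\,{\rm Im}\,P+O(\gamma),$$

$$(t_2-\Delta)\,{\rm Im}\,S=2t_2\,{\rm Im}\,W+O(\gamma).$$

These imply $F|{\rm Im}\,S|\le C\gamma(\zeta+\phi^2)$.

Number the dimers by $d$. The two end currents are $O(\gamma\zeta)$, and the current between dimers $d$ and $d+1$ is at most $\kappa\gamma(N_d+N_{d+1})$ in modulus. Sum (A3) with the weights $w_d=(1+\frac1{4\kappa})^{-|d-d_0|}$. After summation by parts, the interior currents contribute at most $\frac\gamma2\sum_dw_dN_d$. It follows that $N_{d_0}\le C(\zeta+\phi^2)$ for every $d_0$.

The gentle measurement lemma [15] states that $\|\rho-\Pi\rho\Pi\|_1\le C\sqrt{1-\langle\Pi\rangle}$ for any projector $\Pi$. Take $\Pi$ to project on the vacuum of the dimers in $X$. Then $\rho_X$ is within $C(\phi+\sqrt\zeta)$ of its edge marginal times this vacuum. Since $\omega_{\rm d}$ is within $C\phi^2$ of the vacuum, (C2) follows.

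*Derivation of Eq. (13).* As $F\to0$, the term $c_j\rho c_j^\dagger$ feeds each photon-number sector only at higher order. To leading order, $\langle n_j\rangle=|\psi_j|^2$ and $\langle n_in_j\rangle=|\psi_{ij}|^2$, where the amplitudes solve the stationary Schrödinger equation for $G$ order by order. In particular,

$$z\psi_j-J_{j-1}\psi_{j-1}-J_j\psi_{j+1}=-F,\qquad 2z\psi_{12}-t_2\psi_{13}=-F(\psi_1+\psi_2),$$

$$2z\psi_{13}-t_2\psi_{12}-t_1(\psi_{23}+\psi_{14})=-F(\psi_1+\psi_3).$$

The resolvents involved have norm at most $2/\gamma$, so all amplitudes stay bounded as $t_2\to\infty$. The equations then force $\psi_2\to0$ and $\psi_{12}\to0$. Consequently $\psi_1\to-F/z$, $t_2\psi_3\to F(1+t_1/z)$ and $t_2\psi_{13}\to-F^2/z$. The ratio $|\psi_{13}/\psi_1\psi_3|^2$ gives Eq. (13).

## Appendix D: Entropy balance and factorization of the populated chain

By (C2), it remains to treat $\phi\ge\zeta^{1/48}$. Set $\lambda=\min(1,\phi^8)/50$ and $L=\ln(1/\zeta)$, so that $\lambda\ge\zeta^{1/6}/50$. We adapt the entropy balance that Holley and Stroock used for stochastic Ising models [16].

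### 1. Reference states

Let $\sigma_q$ be the steady state of $\mathcal L_q$. For an edge, $\sigma_q=\omega_{\rm e}$. For a dimer it is the known two-atom solution [14]. Use the basis $|0\rangle=|00\rangle$, $|\pm\rangle=(|10\rangle\pm|01\rangle)/\sqrt2$, $|2\rangle=|11\rangle$, and set $f=\sqrt2F$, $a=f/(t_2-z)$, $b=-fa/2z$. Up to normalization and Hermitian conjugation, the nonzero elements are

$$\sigma_{00}=1+|a|^2+|b|^2,\qquad\sigma_{++}=|a|^2+|b|^2,\qquad\sigma_{--}=\sigma_{22}=|b|^2,$$

$$\sigma_{+0}=a+b\bar a,\qquad\sigma_{2+}=b\bar a,\qquad\sigma_{20}=b.$$

Substitution verifies the stationarity conditions:

$$2z\sigma_{20}+f(\sigma_{+0}-\sigma_{2+})=0,\qquad(t_2+z-i\gamma)\sigma_{2+}+f(\sigma_{++}-\sigma_{22}-\sigma_{20})=0,$$

$$(z-t_2)\sigma_{+0}+f(\sigma_{00}+\sigma_{20}-\sigma_{++})+i\gamma\sigma_{2+}=0,$$

$$\gamma\sigma_{--}=\gamma\sigma_{22}=-f\,{\rm Im}\,\sigma_{2+},\qquad\gamma(\sigma_{++}+\sigma_{--})=-2f\,{\rm Im}\,\sigma_{+0}.$$

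Here $|a|\le C\zeta\phi$, $b=\beta(1+O(\zeta^2))$ and $|\beta|=\phi^2$. After normalization, $\|\sigma_q-\omega_q\|\le C\zeta$ uniformly in $\phi$.

On the one-photon states, $\omega_{\rm d}$ equals $p=\phi^4/(1+4\phi^4)$ times the identity. On the span of $|00\rangle$ and $|11\rangle$, its determinant is $p^2$. Hence $\omega_{\rm d}\ge p^2\ge2\lambda$, and

$$K_{\rm d}:=\ln(\omega_{\rm d}/p)=\mu(n_j+n_{j+1}-1)+(\mu'c_jc_{j+1}+{\rm h.c.}),\tag{D1}$$

with the same numbers $\mu,\mu'$ for every dimer. Since $F\ge|z|$ in the present range, $\omega_{\rm e}\ge1/9$. We set $K_{\rm e}=\ln(2\omega_{\rm e})$.

For small $\zeta$, every $\sigma_q$ is thus at least $\lambda$. For operators $A,B\ge\lambda$, one has $\|\ln A-\ln B\|\le\|A-B\|/\lambda$. This gives

$$\|\ln\sigma_q-\ln\omega_q\|\le\frac{C\zeta}\lambda,\qquad\|K_q\|\le\frac C{\lambda(1+\phi)}.\tag{D2}$$

Let $v$ be the hopping term of a weak bond $(j,j+1)$ joining blocks $q$ and $q'$. We claim that

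$$[v,K_q+K_{q'}]=[O,H_{\rm s}],\qquad\|O\|\le C\gamma(\|K_q\|+\|K_{q'}\|)/t_2,$$

with $O$ supported on these two blocks.

If one block is an edge, the left side changes the photon parity of the dimer. It connects only levels of $H_{\rm s}$ that differ by $\pm t_2$, so we may take $O=[[v,K_q+K_{q'}],H_{\rm s}]/t_2^2$.

If both blocks are dimers, $v$ commutes with the sum of the number terms in (D1). For the pair terms, Eq. (8) gives

$$t_2[c_{j-1}c_j+c_{j+1}c_{j+2},v]=J_j[c_jc_{j+1},H_{\rm s}],$$

which proves the claim. Combining it with (C1) and (D2), we obtain

$$|\langle[v,\ln\sigma_q+\ln\sigma_{q'}]\rangle|\le C\gamma\zeta/\lambda.\tag{D3}$$

### 2. Entropy production controls decoupling

For a set of blocks $\Lambda$ and $q\in\Lambda$, write $\varrho=\rho_\Lambda$, $\sigma=\sigma_q$ and $\tau=\sigma\otimes\rho_{\Lambda\setminus q}$. All three have full rank. Let $D$ denote relative entropy and $\|\cdot\|_2$ the Hilbert–Schmidt norm. Define the entropy production [17] and the distance

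$$e_q(\Lambda)=-\frac1\gamma\frac{d}{dt}D(e^{t\mathcal L_q}\varrho\,\|\,\tau)\Big|_{t=0},\qquad h_q(\Lambda)=\|\varrho^{1/2}-\tau^{1/2}\|_2.$$

Relative entropy does not increase under channels [18], so $e_q\ge0$. For $\Lambda'\supset\Lambda$, the quantity $\gamma[e_q(\Lambda')-e_q(\Lambda)]$ is the rate at which $\mathcal L_q$ reduces the mutual information between $\Lambda$ and $\Lambda'\setminus\Lambda$. Hence $e_q(\Lambda')\ge e_q(\Lambda)$.

**Lemma.** *Uniformly in $\Lambda$,*

$$h_q(\Lambda)\le C\lambda^{-3/4}\sqrt{L\,e_q(\Lambda)}+C\zeta^2.\tag{D4}$$

*Proof.* We use a variational representation as in Ref. [19] and a truncated resolvent integral as in Ref. [20].

The map $\mathcal M(A)=\varrho A\tau^{-1}$ is positive for the Hilbert–Schmidt product. Let $A_s=(\mathcal M+s)^{-1}(\mathbb 1)$, so that $\varrho A_s+sA_s\tau=\tau$. Inserting the integral representation of $x\ln x$ in $D(\varrho\|\tau)=\langle\tau^{1/2},\mathcal M\ln\mathcal M\,\tau^{1/2}\rangle$ gives

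$$D(\varrho\|\tau)=\int_0^\infty\Big(\frac1{1+s}-1+s\,\Gamma_s\Big)ds,$$

$$\Gamma_s=\max_A\big[2\,{\rm Re\,Tr}\,\tau A-{\rm Tr}\,\varrho AA^\dagger-s\,{\rm Tr}\,\tau A^\dagger A\big].$$

The maximum is attained at $A=A_s$.

Evolve both $\varrho$ and $\tau$ with $\mathcal L_q$, which leaves $\tau$ fixed. We may differentiate $\Gamma_s$ at fixed $A=A_s$, using

$$\mathcal L_q^\dagger(A^\dagger A)=\mathcal L_q^\dagger(A^\dagger)A+A^\dagger\mathcal L_q^\dagger(A)+\gamma\sum_{j\in q}[c_j,A]^\dagger[c_j,A]$$

and the same identity with $A$ and $A^\dagger$ exchanged. The terms containing $\mathcal L_q^\dagger(A_s)$ or its adjoint cancel, by the equation for $A_s$. The two remaining terms are nonpositive. Keeping the one with $\tau$ gives

$$e_q\ge\sum_{j\in q}\int_0^\infty s^2\,\|[c_j,A_s]\tau^{1/2}\|_2^2\,ds.\tag{D5}$$

Next we use the integral representation of the square root,

$$\varrho^{1/2}\tau^{-1/2}=\frac1\pi\int_0^\infty s^{1/2}(s^{-1}-A_s)\,ds.\tag{D6}$$

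A block has dimension at most four, so $\varrho\le4\,\mathbb 1\otimes\rho_{\Lambda\setminus q}\le4\tau/\lambda$. Therefore $\|\mathcal M\tau^{1/2}\|_2^2={\rm Tr}\,\varrho^2\tau^{-1}\le4/\lambda$, and

$$\|(s^{-1}-A_s)\tau^{1/2}\|_2\le\min(s^{-1},\,2\lambda^{-1/2}s^{-2}).$$

Moreover, $\tau^{-1/2}c_j\tau^{1/2}=\sigma^{-1/2}c_j\sigma^{1/2}$ for $j\in q$. Hence $\|[c_j,A]\tau^{1/2}\|_2\le2\lambda^{-1/2}\|A\tau^{1/2}\|_2$ for every $A$.

Take the commutator of (D6) with $c_j$ and multiply on the right by $\tau^{1/2}$. Put $T=\zeta^{-6}$. On $[1/T,T]$ use Cauchy–Schwarz and (D5), and elsewhere use the two preceding bounds. For $\Xi=\varrho^{1/2}\sigma^{-1/2}$, the result is

$$\|[c_j,\Xi]\sigma^{1/2}\|_2=\|[c_j,\varrho^{1/2}\tau^{-1/2}]\tau^{1/2}\|_2\le\theta:=C\sqrt{Le_q}+C\zeta^3/\lambda.\tag{D7}$$

On the operators of one block, $A\mapsto([c_j,A])_{j\in q}$ is a fixed linear map. Its kernel is spanned by $\mathbb 1$ and the products of the $c_j$. Its nonzero singular values do not change on tensoring with an identity map. Thus

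$$\Xi=\mathbb 1\otimes B+Z+E,\qquad\|E\|_2\le C\lambda^{-1/2}\theta,$$

where $Z$ strictly lowers the photon number of $q$.

To bound $Z$, note that $\sigma^{-1/4}\Xi\sigma^{1/4}=\sigma^{-1/4}\varrho^{1/2}\sigma^{-1/4}$ is Hermitian. The operator $\hat Z=\sigma^{-1/4}Z\sigma^{1/4}$ is nilpotent and has zero partial trace over $q$. So $\hat Z-\hat Z^\dagger$ has norm $\sqrt2\|\hat Z\|_2$ and is orthogonal to $\mathbb 1\otimes(B-B^\dagger)$. Taking anti-Hermitian parts gives $\sqrt2\|\hat Z\|_2\le2\lambda^{-1/4}\|E\|_2$. Consequently

$$\|\varrho^{1/2}-\sigma^{1/2}\otimes B\|_2=\|\sigma^{1/4}\hat Z\sigma^{1/4}+E\sigma^{1/2}\|_2\le\theta':=C\lambda^{-3/4}\theta.\tag{D8}$$

The Araki–Yamagami inequality [21] states that $\|(AA^\dagger)^{1/2}-(A'A'^\dagger)^{1/2}\|_2\le\sqrt2\|A-A'\|_2$. It holds for rectangular matrices by padding with zeros. Apply it to the two matrices on the left of (D8), first as they stand and then with the row index of $q$ regarded as a column index. This gives

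$$\|\varrho^{1/2}-\sigma^{1/2}\otimes(BB^\dagger)^{1/2}\|_2\le\sqrt2\theta',\qquad\|\rho_{\Lambda\setminus q}^{1/2}-(BB^\dagger)^{1/2}\|_2\le\sqrt2\theta'.$$

Hence $h_q\le2\sqrt2\theta'$. Since $\lambda^{-7/4}\zeta^3\le C\zeta^2$, this is (D4). ∎

### 3. Entropy flow through a boundary

Let $v$ be a weak bond joining $q\in\Lambda$ to a block outside $\Lambda$. By Cauchy–Schwarz,

$$|\langle[v,\ln\varrho-\ln\tau]\rangle|^2\le4\|v\|^2\,{\rm Tr}\,\varrho(\ln\varrho-\ln\tau)^2=4\|v\|^2\langle\tau^{1/2},\mathcal M\ln^2\!\mathcal M\,\tau^{1/2}\rangle.$$

For all $x>0$ and $T\ge e^2$,

$$x\ln^2x\le C\ln^2T\,[(\sqrt x-1)^2+x^2/T],$$

as one checks separately for $x\le4$, $4\le x\le T$ and $x\ge T$. We apply this to $\mathcal M$, using $h_q=\|(\mathcal M^{1/2}-1)\tau^{1/2}\|_2$ and $\|\mathcal M\tau^{1/2}\|_2^2\le4/\lambda$. With (D4), we get

$$|\langle[v,\ln\varrho-\ln\tau]\rangle|\le C\gamma L(h_q+\zeta^2)\le C\gamma\big(\lambda^{-3/4}L^{3/2}\sqrt{e_q(\Lambda)}+\zeta\big).\tag{D9}$$

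### 4. Closing the balance

The full generator is $\mathcal L=\sum_q\mathcal L_q-i[H_{\rm w},\cdot\,]$. Since $\mathcal L\rho=0$,

$${\rm Tr}\Big[(\mathcal L\rho)\Big(\ln\rho_\Lambda-\sum_{q\in\Lambda}\ln\sigma_q\Big)\Big]=0.\tag{D10}$$

Each block $q\in\Lambda$ contributes $-\gamma e_q(\Lambda)$. A weak bond inside $\Lambda$ gives zero against $\ln\rho_\Lambda$, so its contribution is bounded by (D3). A bond leaving $\Lambda$ at $q$ commutes with all operators on $\Lambda\setminus q$, so its contribution is bounded by (D9). All other terms vanish.

Let $\Lambda_\ell$ consist of the blocks within distance $\ell$ of $X$, and set $E_\ell=\sum_{q\in\Lambda_\ell}e_q(\Lambda_\ell)$. For $\ell\ge1$, this set has at most $3k\ell$ blocks and at most $2k$ outgoing bonds. Each outgoing bond starts in $\Lambda_\ell\setminus\Lambda_{\ell-1}$. By monotonicity of $e_q$, its starting block obeys $e_q(\Lambda_\ell)\le E_\ell-E_{\ell-1}$. Hence (D10) gives

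$$E_\ell\le\mathcal A\,\ell+\mathcal B\sqrt{E_\ell-E_{\ell-1}},\qquad\mathcal A=C\zeta/\lambda,\qquad\mathcal B=C\lambda^{-3/4}L^{3/2}.\tag{D11}$$

This remains true when $\Lambda_\ell$ is the whole chain.

Put $\ell_0=\lceil\mathcal B/\sqrt{\mathcal A}\rceil$, and suppose that $E_0>2\mathcal A\ell_0$. Since $E_\ell$ is nondecreasing, (D11) gives $E_\ell^2\le4\mathcal B^2(E_\ell-E_{\ell-1})$ for $1\le\ell\le\ell_0$. Therefore

$$\frac1{E_{\ell-1}}-\frac1{E_\ell}\ge\frac1{4\mathcal B^2},$$

and summation yields $E_0\le4\mathcal B^2/\ell_0$. Whether or not the supposition holds, we conclude that $E_0\le4\mathcal B\sqrt{\mathcal A}$.

By (D4), every $q\in X$ now satisfies

$$\|\rho_X-\sigma_q\otimes\rho_{X\setminus q}\|_1\le2h_q(X)\le C\lambda^{-11/8}\zeta^{1/4}L^{5/4}.$$

Partial traces contract the trace norm, so we can split off the blocks of $X$ one at a time. Using $\|\sigma_q-\omega_q\|_1\le C\zeta$, we obtain

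$$\Big\|\rho_X-\bigotimes_{q\in X}\omega_q\Big\|_1\le C\max(1,\phi^{-11})\,\zeta^{1/4}L^{5/4}.\tag{D12}$$

For $\phi\ge\phi_0$ this is $O(\zeta^{1/5})$. For $\phi\ge\zeta^{1/48}$ it is $O(\zeta^{1/48}L^{5/4})$, and for $\phi\le\zeta^{1/48}$ the bound (C2) is $O(\zeta^{1/48})$. Both are $O(\zeta^{1/50})$, which proves Theorem 2. ∎
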